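\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zq}{\mathbb{Z}[q,q^{-1}]}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rY}{\mathrm{Y}}
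\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\Sext}{\widehat{\mathcal{S}}^{\mathrm{ext}}}
\newcommand{\Sbar}{\overline{\mathcal{S}}^{\,\mathrm{ext}}_2}
\newcommand{\Hext}{\widehat{H}^{\mathrm{ext}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pretr}{pretr}
\DeclareMathOperator{\gr}{gr}

\title[Induction for extended affine Soergel bimodules]{Induction for extended affine Soergel bimodules: all types and homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every root datum and every standard Levi subdatum, we lift the Bernstein embedding of extended affine Hecke algebras to a monoidal triangle functor between homotopy categories of Soergel bimodules. These functors are transitive and fully faithful on each block. They give an induction of birepresentations with the expected Grothendieck groups and, in type $A$, an associative categorification of the Zelevinsky tensor product. We also prove a conjecture of Mackaay, Miemietz and Vaz.
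\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extended affine Hecke algebra $\Hext_n$ of $\mathrm{GL}_n$ is categorified by a monoidal category $\Sext_n$ of Soergel bimodules, see \cite{MT,El}. Each composition $\bk=(k_1,\dots,k_m)$ of $n$ determines an embedding
\[
\psi_{\bk}\colon \Hext_{k_1}\otimes\dots\otimes\Hext_{k_m}\to\Hext_n ,
\]
and inducing along it gives the Zelevinsky tensor product $M_1\odot\dots\odot M_m$ of modules. The affine simple reflections of the factors are not simple in the large group, so a categorical version of $\psi_\bk$ has to involve complexes.

For two factors, such a version was found by Mackaay, Miemietz and Vaz. The main theorem of \cite{MMV}, proved by diagrammatic calculus over $\mathbb{R}$, provides a linear monoidal functor
\begin{equation}\label{eq:MMV}
\Sext_k\boxtimes\Sext_{n-k}\to K^b(\Sext_n)
\end{equation}
lifting $\psi_{k,n-k}$. Their introduction lists four things which remain to be done: to allow more factors, to extend the functor to the homotopy categories of the factors, to prove associativity, and to define induction of birepresentations in general. They construct one induced birepresentation $\bW$ of $\Sext_2$, as a triangulated orbit category, and leave the determination of its Grothendieck group as a conjecture.

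In this paper we solve these problems, and we carry out the main construction for an arbitrary root datum over an arbitrary field, with a mild condition in characteristic two. Let $I$ index the simple roots and, for $J\subseteq I$, let $H_J$ and $\cS_J$ be the extended affine Hecke algebra and Soergel category of the corresponding Levi subdatum. The main result, Theorem~\ref{thm:main}, gives a monoidal triangle functor
\[
\Psi_J^I\colon K^b(\cS_J)\to K^b(\cS_I)
\]
which categorifies the Bernstein embedding $H_J\to H_I$ and comes with a dg enhancement. It satisfies $\Psi_K^I\Psi_J^K\simeq\Psi_J^I$ for $J\subseteq K\subseteq I$. Moreover, it is faithful, and it is fully faithful on each of the blocks of $K^b(\cS_J)$, which are indexed by the elements of length zero. In type $A$ we obtain monoidal functors
\[
\Psi_\bk\colon K^b(\Sext_{k_1})\boxtimes\dots\boxtimes K^b(\Sext_{k_m})\to K^b(\Sext_n)
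\]
satisfying associativity (Theorem~\ref{thm:typeA}). The functor \eqref{eq:MMV} itself factors through $\Psi_J^I$ and therefore extends to homotopy categories (Corollary~\ref{cor:MMV}).

The enhancement allows us to define the induced birepresentation $\Ind_J^I\bM$ as a balanced tensor product. Grothendieck groups need not commute with balanced tensor products, but we prove in Theorem~\ref{thm:ind} that
\[
[\Ind_J^I\bM]\cong H_I\otimes_{H_J}[\bM]
\]
for every additive or dg birepresentation $\bM$ of $\cS_J$. This leads to the categorified Zelevinsky tensor product (Theorem~\ref{thm:zel}). The same method proves the conjecture on $\bW$, over $\Zq$ instead of $\mathbb{C}(q)$ (Theorem~\ref{thm:conj}).

Let us sketch the idea, which avoids checking diagrammatic relations. Both $\cS_J$ and $\cS_I$ consist of bimodules over the same polynomial ring. The complex which ought to be the image of a Bott--Samelson bimodule of $\cS_J$ has cohomology in degree zero only, and that cohomology is the given bimodule, up to a grading shift. So there is an evident monoidal functor $H^0$ in the opposite direction, and we show that it can be inverted. To compute morphisms between the complexes in question, we multiply them by the Rouquier complex of a long translation which is central in the Levi subdatum. The computation then reduces to a comparison of lengths.

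Several ingredients are borrowed. Long central translations are used to compare Hecke algebras by Bushnell and Kutzko \cite{BK}. For $J=\emptyset$ the resulting complexes are the Wakimoto objects of \cite{AB,El}, and the order in Section~\ref{sec:order} is a coarse parabolic variant of Lusztig's generic order \cite{Lu1}. The vanishing theorem that we rely on is due to Libedinsky and Williamson \cite{LW}, and to Achar, Riche and Vay \cite{ARV} in the generality needed here. Controlling Rouquier complexes through their cohomology goes back to \cite{Ro} and is central in \cite{LMRSW}. The use of vanishing negative extensions to lift structures to homotopy categories appears in \cite{EH}.

There are also related constructions in geometry: see \cite[\S5.1]{BLM} for parabolic induction in the coherent model of the affine Hecke category, and \cite{RS} for parabolic semi-infinite sheaves. We do not use these, and we make no comparison with them.

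\section{The Bernstein embedding: decategorified picture}

Fix a reduced root datum $(X,\Phi,X^\vee,\Phi^\vee)$ with positive roots $\Phi^+$ and simple roots $\alpha_i$, $i\in I$. Give $E:=\mathbb{R}\otimes X^\vee$ an inner product $(-,-)$ invariant under the finite Weyl group. For $J\subseteq I$, let $\Phi_J$ be the root subsystem with basis $\{\alpha_j\mid j\in J\}$ and $W_J^f$ its Weyl group. Put
\[
W_J:=W_J^f\ltimes X^\vee,\qquad W_J^\circ:=W_J^f\ltimes\Z\Phi_J^\vee .
\]
These groups act on $E$, and we write $t_\lambda$ for the translation by $\lambda\in X^\vee$.

A \emph{$J$-wall} is a hyperplane $\{\alpha=m\}$ with $\alpha\in\Phi_J$ and $m\in\Z$. Let $\fa_J$ be the set on which $0<\alpha<1$ for all $\alpha\in\Phi_J\cap\Phi^+$. Let $S_J$ be the set of reflections in the walls bounding $\fa_J$, and $\Omega_J$ the stabilizer of $\fa_J$ in $W_J$. Then $(W_J^\circ,S_J)$ is a Coxeter system and $W_J=W_J^\circ\rtimes\Omega_J$. The projection to $\Omega_J$ is written $w\mapsto|w|_J$. The Bruhat order is extended to $W_J$ by $u\omega\le v\omega$ for $u\le v$ in $W_J^\circ$ and $\omega\in\Omega_J$. We often omit the index $I$; thus $W=W_I$, and $\fa=\fa_I$ is contained in every $\fa_J$.

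For any $y\in W$, let $\ell_J(y)$ be the number of $J$-walls separating $\fa$ from $y^{-1}\fa$. On $W_J$ this is the usual length. For $w\in W_J$, the number $\ell_J(yw)$ counts the $J$-walls between $y^{-1}\fa$ and $w\fa$. Hence
\begin{equation}\label{eq:add}
\ell_J(yw)=\ell_J(y)+\ell_J(w)\iff\text{no $J$-wall separates $\fa$ from both $y^{-1}\fa$ and $w\fa$.}
\end{equation}
Let $W^J$ be the set of shortest representatives of $W^f/W_J^f$. It is also a set of representatives of $W/W_J$, and $\ell_J$ vanishes on it.

Everything we define for the pair $J\subseteq I$ can be defined for a pair $J\subseteq K$, using the root datum $(X,\Phi_K,X^\vee,\Phi_K^\vee)$. We then add a superscript $K$.

\subsection{Braid groups and Hecke algebras}

The extended braid group $\Br_J$ has generators $T_w^J$, for $w\in W_J$, and relations $T^J_uT^J_v=T^J_{uv}$ whenever $\ell_J(uv)=\ell_J(u)+\ell_J(v)$. There are homomorphisms $\beta\mapsto\bar\beta$ to $W_J$ and $e_J$ to $\Z$, which send $T_w^J$ to $w$ and to $\ell_J(w)$. The Hecke algebra $H_J$ is the quotient of the group algebra of $\Br_J$ over $\Zq$ by the relations $(T^J_s+q)(T^J_s-q^{-1})=0$, for $s\in S_J$.

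The Bernstein elements are given by the homomorphism $X^\vee\to\Br_J$, $\lambda\mapsto\theta^J_\lambda$, such that $\theta^J_\lambda=T^J_{t_\lambda}$ when $\lambda$ is dominant for $\Phi_J$, see \cite{Lu2}. Together with the $T_x^J$ for $x\in W_J^f$, they generate $\Br_J$. Indeed, every double coset of $W_J^f$ contains a dominant translation, and multiplying $w$ by a simple reflection $s$ multiplies $T_w^J$ by $(T^J_s)^{\pm1}$.

\subsection{The embedding}

Fix $J\subseteq I$ and put
\[
Z:=\{z\in X^\vee\mid \alpha_j(z)=0\text{ for }j\in J,\ \alpha_i(z)>0\text{ for }i\notin J\}.
\]
For $z\in Z$, the translation $t_z$ is central in $W_J$ and preserves every $J$-wall. We write $z\gg0$ to say that $z\in Z$ and that $\alpha_i(z)$ is large enough for all $i\notin J$.

\begin{lem}\label{lem:Theta}
For $y\in W$, the braid $\Theta_y:=T_{yt_z}T_{t_z}^{-1}\in\Br_I$ is independent of $z\gg0$. Moreover:
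\begin{enumerate}[(a)]
\item $\Theta_{yw}=\Theta_y\Theta_w$ if $w\in W_J$ and $\ell_J(yw)=\ell_J(y)+\ell_J(w)$;
\item $\Theta_y=T_y$ if $y\in W^f$ or if $y$ is a dominant translation;
\item $\Theta_{ry}=T_r^{\pm1}\Theta_y$ for $r\in S_I$, and $\Theta_{\omega y}=T_\omega\Theta_y$ for $\omega\in\Omega_I$;
\item for $s\in S_J$, the braid $\Theta_s$ is conjugate to $T_r$ for some $r\in S_I$;
\item $\ell(wt_z)=\ell_J(w)+\ell(t_z)$ for $w\in W_J^\circ$ and $z\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y,w$ be as in (a) and let $z,z'\gg0$. Every $\alpha\in\Phi^+\setminus\Phi_J$ is less than $1$ on $(yt_z)^{-1}\fa=y^{-1}\fa-z$ and positive on $wt_{z'}\fa=w\fa+z'$. So no wall $\{\alpha=m\}$ separates $\fa$ from both of these alcoves. By \eqref{eq:add}, no $J$-wall does so either. Applying \eqref{eq:add} for $I$ gives
\begin{equation}\label{eq:TT}
T_{yt_z}T_{wt_{z'}}=T_{ywt_{z+z'}}.
\end{equation}
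The case $w=1$ shows that $z$ and $z+z'$ give the same $\Theta_y$, hence so do $z$ and $z'$. Applied to the pairs $(1,w)$ and $(w,1)$, equation \eqref{eq:TT} shows that $T_{t_z}$ commutes with $T_{wt_{z'}}$. Now (a) follows from \eqref{eq:TT}.

In (b), all positive roots are less than $1$ on $y^{-1}\fa$ and positive on $t_z\fa$, so $T_{yt_z}=T_yT_{t_z}$. Part (c) is immediate.

For (d), let $L$ be the wall fixed by $s$. Choose $y\in W^\circ$ such that the alcove $y^{-1}\fa$ lies in $\fa_J$ and has a facet on $L$. Then $r:=ysy^{-1}\in S_I$, $\ell_J(y)=0$ and $\ell_J(ys)=1$. Both $y^{-1}\fa$ and $t_z\fa$ lie in $\fa_J$, so the wall $yL$ of $r$ does not separate $\fa$ from $yt_z\fa$. Therefore $T_r\Theta_y=\Theta_{ry}=\Theta_{ys}=\Theta_y\Theta_s$.

Finally, (a) and (d) give $e(\Theta_w)=\ell_J(w)$ for $w\in W_J^\circ$, which is (e).
\end{proof}

By (a) and (d), the rule $T_w^J\mapsto\Theta_w$ defines homomorphisms $\Br_J\to\Br_I$ and $H_J\to H_I$, both denoted by $\psi=\psi_J^I$. By (b), we have $\psi(T_x^J)=T_x$ for $x\in W_J^f$ and $\psi(\theta^J_\lambda)=\theta_\lambda$ for all $\lambda$. Thus $\psi$ is the Bernstein embedding, and
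\begin{equation}\label{eq:psitrans}
\psi_K^I\psi_J^K=\psi_J^I\qquad(J\subseteq K\subseteq I)
\end{equation}
holds for the braid groups.

Define a homomorphism $d=d_J^I\colon\Omega_J\to\Z$ by $d(\omega):=e(\Theta_\omega)$. By (d), we have $e(\psi\beta)=e_J(\beta)+d(|\bar\beta|_J)$ for $\beta\in\Br_J$. So \eqref{eq:psitrans} implies
\begin{equation}\label{eq:dtrans}
d_J^I(\omega)=d_J^K(\omega)+d_K^I(|\omega|_K).
\end{equation}

\subsection{An order on cosets}\label{sec:order}

Let $\Lambda:=W/W_J^\circ$. The group $\Omega_J$ acts freely on $\Lambda$ from the right, and each element of $\Lambda$ is uniquely of the form $x\omega W_J^\circ$ with $x\in W^J$ and $\omega\in\Omega_J$.

\begin{lem}\label{lem:order}
There is an $\Omega_J$-invariant partial order $\preceq$ on $\Lambda$ such that $yW_J^\circ\preceq y'W_J^\circ$ whenever $yt_z\le y't_z$ for all $z\gg0$.
\end{lem}

\begin{proof}
For $y,y'\in W$, write $y\preceq y'$ if $yW^\circ=y'W^\circ$ and
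\[
(y^{-1}p,z)\ge(y'^{-1}p,z)\qquad\text{for all }p\in\fa,\ z\in Z.
\]
This is a preorder. For $w=t_\mu u$ with $u\in W^f$, we have $(w^{-1}p,z)=(p-\mu,uz)$. If $w\in W_J$, this equals $(p,z)-(\mu,z)$, and if $w\in W_J^\circ$, it equals $(p,z)$. So the preorder descends to $\Lambda$ and is $\Omega_J$-invariant.

Suppose that $y\preceq y'\preceq y$, and write $y^{-1}y'=t_\mu u\in W^\circ$. For each $z\in Z$, the identity $(p-\mu,uz)=(p,z)$ holds on an open subset of $E$, hence on all of $E$. Thus $uz=z$, which gives $u\in W_J^f$, and $(\mu,z)=0$. Since $Z$ spans the orthogonal complement of $\Phi_J^\vee$, we get $\mu\in\Z\Phi^\vee\cap\mathbb{R}\Phi_J^\vee=\Z\Phi_J^\vee$. This proves antisymmetry on $\Lambda$.

The Bruhat order is generated by the relations $v<rv$, where $r$ is a reflection whose wall does not separate $\fa$ from $v\fa$. In that situation $\|p-v(0)\|\le\|p-rv(0)\|$ for $p\in\fa$. Hence $yt_{mz}\le y't_{mz}$ implies $yW^\circ=y'W^\circ$ and
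\[
\|y^{-1}p-mz\|^2\le\|y'^{-1}p-mz\|^2.
\]
Letting $m$ tend to infinity gives $y\preceq y'$.
\end{proof}

\section{Soergel bimodules and Rouquier complexes}

\subsection{Reminders}

Let $\Bbbk$ be a field. View $X\oplus\Z\delta$ as a lattice of affine functions on $E$, with $\delta$ the constant function $1$. Then $W$ acts on $\widetilde V:=\Bbbk\otimes(X\oplus\Z\delta)$. Let $V$ be a subspace of $\widetilde V$ or of $\widetilde V/\Bbbk\delta$ containing the images of $\delta$ and of all roots. Any such subspace is $W$-stable. We assume that every root is non-zero in $\Bbbk\otimes X$ and that every coroot is non-zero as a linear form on $V$. This is automatic if $\operatorname{char}\Bbbk\ne2$. For every $J$, we obtain a balanced realization of $(W_J^\circ,S_J)$ which satisfies Demazure surjectivity and has the usual integral Cartan matrix.

Let $R:=\operatorname{Sym}(V)$, with $V$ in degree two, and let $Q$ be its localization at all affine roots $\alpha+m\delta$. As in \cite{MMV}, we put $M\sh{j}_a=M_{a+j}$, write $\hom$ for morphisms of degree zero, and set $\Hom(M,N):=\bigoplus_j\hom(M,N\sh j)$.

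Following Abe \cite{Ab1}, consider graded $R$-bimodules $M$ equipped with a finite decomposition $M\otimes_RQ=\bigoplus_{w\in W}M^w$ into $R$-$Q$-bimodules, where $mf=w(f)m$ for $m\in M^w$ and $f\in R$. Morphisms must preserve the decompositions. We impose no flatness condition, so these objects form an abelian category $\cB$. It is monoidal under $\otimes_R$, which we write as juxtaposition. It contains the standard bimodules $R_w$, for $w\in W$, and the bimodules $\rB_r=R\otimes_{R^r}R\sh1$, for the reflections $r$ in the walls. They satisfy
\[
R_uR_v\cong R_{uv},\qquad R_w\rB_rR_{w^{-1}}\cong\rB_{wrw^{-1}}.
\]

For $\omega\in\Omega_J$, let $\cS_{J,\omega}\subset\cB$ be the closure under finite direct sums and summands of the Bott--Samelson bimodules $\rB_{s_1}\cdots\rB_{s_m}R_\omega\sh j$, where $s_a\in S_J$. We call these full subcategories the \emph{blocks}. They are mutually orthogonal, and the \emph{extended Soergel category} is
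\[
\cS_J:=\bigoplus_{\omega\in\Omega_J}\cS_{J,\omega}\subset\cB .
\]
Abe uses the fraction field instead of $Q$. This gives the same $\cS_J$, whose objects are free as right $R$-modules. By \cite{Ab1,Ab2}, the block $\cS_{J,1}$ is equivalent to the diagrammatic category of \cite{EW}. The assumption in \cite{Ab2} depends only on the Cartan integers and holds for those of a root system.

For $s\in S_J$, the Rouquier complexes are
\[
\rT_s=\bigl(\rB_s\to R\sh1\bigr),\qquad\rT_s^{-1}=\bigl(R\sh{-1}\to\rB_s\bigr),
\]
with $\rB_s$ in homological degree zero and the dots as differentials. We use the following results from \cite[\S6]{EW} and \cite[\S6]{ARV}; see also \cite{Ro,LW}. They pass from $\cS_{J,1}$ to $\cS_J$ by tensoring with the invertible objects $R_\omega$.
\begin{enumerate}[(S1)]
\item The double leaves form a finite basis of $\Hom$ between two Bott--Samelson bimodules, as a left or right $R$-module. In particular, $\Hom(\rB_s,R)$ and $\Hom(R,\rB_s)$ are freely generated by the dots, which have degree one. The object $\rB_s$ is self-dual.
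\item There are objects $\rF(\beta)\in K^b(\cS_J)$, for $\beta\in\Br_J$, unique up to isomorphism, such that $\rF((T^J_s)^{\pm1})=\rT_s^{\pm1}$, $\rF(T^J_\omega)=R_\omega$ and $\rF(\beta\beta')\cong\rF(\beta)\rF(\beta')$. We have $\rT_s\rB_s\cong\rB_s\sh{-1}$. The map $q^j\beta\mapsto[\rF(\beta)\sh j]$ identifies $H_J$ with the Grothendieck ring of $K^b(\cS_J)$.
\item Put $\rT_w:=\rF(T_w^J)$. The objects $\rT_w\sh j$ with $|w|_J=\omega$ generate $K^b(\cS_{J,\omega})$. Moreover, $\Hom(\rT_u,\rT_v[i])=0$ for all $i\in\Z$ unless $u\le v$.
\end{enumerate}
Throughout, generation of a triangulated category means generation by shifts and cones, without taking summands. By (S3), the Bott--Samelson bimodules generate $K^b(\cS_J)$. From now on, $\rT_w$ denotes the complex over $\cS_I$.

\subsection{Cohomology of Rouquier complexes}

We take cohomology in $\cB$. Call a bounded complex $A$ over $\cS_I$ \emph{thin} if $H^i(A)=0$ for $i\ne0$ and $H^0(A)$ is free as a right $R$-module. Thin complexes are closed under homotopy equivalences and extensions.

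\begin{lem}\label{lem:thin}
If $A$ and $A'$ are thin, then so is $AA'$, and the K\"unneth map $H^0(A)H^0(A')\to H^0(AA')$ is an isomorphism. Every $\rF(\beta)$ is thin, with $H^0(\rF(\beta))\cong R_{\bar\beta}\sh{-e(\beta)}$.
\end{lem}

\begin{proof}
A bounded complex of free modules with free cohomology is homotopy equivalent to its cohomology. So, as a complex of right modules, $AA'$ is homotopy equivalent to $H^0(A)\otimes_RA'$. This proves the first claim. The second follows from the first and the exact sequences
\[
0\to R_r\sh{-1}\to\rB_r\to R\sh1\to0,\qquad 0\to R\sh{-1}\to\rB_r\to R_r\sh1\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:C}
Let $\sigma=\beta T_r\beta^{-1}$, with $\beta\in\Br_I$ and $r\in S_I$. Up to homotopy equivalence, the complex $\rC(\sigma):=\rF(\beta)\rB_r\rF(\beta^{-1})$ depends only on $\sigma$. It is thin and self-dual, with $H^0(\rC(\sigma))\cong\rB_{\bar\sigma}$. We have $\rF(\sigma)\rC(\sigma)\cong\rC(\sigma)\sh{-1}$, and there is a distinguished triangle
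\begin{equation}\label{eq:triangle}
\rF(\sigma)\to\rC(\sigma)\to R\sh1\to\rF(\sigma)[1].
\end{equation}
\end{lem}

\begin{proof}
For $\beta=1$, the triangle is the definition of $\rT_r$. Since $\hom(R\sh1,\rB_r)=0$, its last map spans the one-dimensional space $\hom(R\sh1,\rT_r[1])$. Conjugating by $\rF(\beta)$ gives \eqref{eq:triangle}. It also shows that $\rC(\sigma)[1]$ is the cone of any non-zero map $R\sh1\to\rF(\sigma)[1]$, which proves the first claim. The other claims follow from (S1), (S2) and Lemma~\ref{lem:thin}.
\end{proof}

\subsection{Enhancements}

We refer to \cite{Ke2} for dg categories. For a dg category $\cC$, let $\pretr(\cC)$ be its hull of one-sided twisted complexes, and put $\Tr(\cC):=H^0(\pretr(\cC))$. We call a dg functor a \emph{weak equivalence} if it induces an equivalence on $\Tr$. This means that it is a quasi-isomorphism on all morphism complexes and that its image generates. An additive category $\cC$ is a dg category concentrated in degree zero, with $\Tr(\cC)=K^b(\cC)$. Its inclusion into the dg category $C^b(\cC)$ of bounded complexes is a weak equivalence.

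We write $\boxtimes$ for the tensor product of dg categories over $\Bbbk$. It preserves weak equivalences. If $\cC$ is monoidal, then so are $\pretr(\cC)$ and $\Tr(\cC)$, functorially in $\cC$.

An \emph{enhanced monoidal functor} is a zigzag of monoidal dg functors whose backward arrows are weak equivalences. Two of them are \emph{equivalent}, written $\simeq$, if they agree once we invert weak equivalences and identify monoidally isomorphic functors. An enhanced monoidal functor induces a monoidal triangle functor on $\Tr$, denoted by the same symbol. Equivalent ones induce monoidally isomorphic functors.

\section{The Bernstein embedding: categorified picture}

\subsection{The functor}

Fix $J\subseteq I$. For $s\in S_J$, put $\rC_s:=\rC(\Theta_s)$, which makes sense by Lemma~\ref{lem:Theta}(d). For $\omega\in\Omega_J$, let $\cA_\omega=\cA^I_{J,\omega}$ be the class of complexes in $C^b(\cS_I)$ which are homotopy equivalent to some
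\begin{equation}\label{eq:word}
\rC_{s_1}\cdots\rC_{s_m}\rF(\Theta_\omega)\sh j\qquad(m\ge0,\ s_a\in S_J,\ j\in\Z).
\end{equation}
Lemma~\ref{lem:C} gives $\rF(\Theta_\omega)\rC_s\cong\rC_{\omega s\omega^{-1}}\rF(\Theta_\omega)$ in $K^b(\cS_I)$. Hence $\cA_\omega\cA_{\omega'}\subseteq\cA_{\omega\omega'}$, and each object of $\cA_\omega$ has a dual in $\cA_{\omega^{-1}}$. The complex \eqref{eq:word} is thin, with cohomology
\begin{equation}\label{eq:wordcoh}
\rB_{s_1}\cdots\rB_{s_m}R_\omega\sh{j-d(\omega)}\in\cS_{J,\omega}.
\end{equation}

\begin{defn}
Let $\cA=\cA_J^I$ be the dg category whose objects are the pairs $(\omega,A)$ with $\omega\in\Omega_J$ and $A\in\cA_\omega$. There are no non-zero morphisms between objects with different labels $\omega$. The morphism complex from $(\omega,A)$ to $(\omega,A')$ is the truncation $\tau_{\le0}$ of the one in $C^b(\cS_I)$. It thus consists of all maps of negative degree and the chain maps of degree zero. The monoidal product is $(\omega,A)(\omega',A'):=(\omega\omega',AA')$.
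\end{defn}

There are monoidal dg functors
\[
\cS_J\xleftarrow{\ \pi\ }\cA\xrightarrow{\ \iota\ }C^b(\cS_I),\qquad \pi(\omega,A):=H^0(A)\sh{d(\omega)},\quad\iota(\omega,A):=A.
\]
Here $\pi$ kills the morphisms of negative degree, and its monoidal structure is the K\"unneth map. We can now state the main theorem.

\begin{thm}\label{thm:main}
The functor $\pi$ is a weak equivalence. The enhanced monoidal functor $\Psi_J^I:=\iota\pi^{-1}$ therefore induces a monoidal triangle functor
\[
\Psi=\Psi_J^I\colon K^b(\cS_J)\to K^b(\cS_I).
\]
It has the following properties.
\begin{enumerate}[(a)]
\item It commutes with grading shifts, and $\Psi(\rB_s)\cong\rC_s$ and $\Psi(\rF(\beta))\cong\rF(\psi\beta)$ for $s\in S_J$ and $\beta\in\Br_J$. In particular, it induces $\psi\colon H_J\to H_I$ on Grothendieck rings.
\item It is faithful, and it is fully faithful on $K^b(\cS_{J,\omega})$ for every $\omega\in\Omega_J$. It is not full if $J\ne I$.
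\item For $J\subseteq K\subseteq I$, we have $\Psi_K^I\Psi_J^K\simeq\Psi_J^I$ as enhanced monoidal functors.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

The main step is the following computation in $K^b(\cS_I)$.

\begin{prop}\label{prop:key}
Let $A,A'\in\cA_\omega$. Then $\hom(A,A'[i])=0$ for all $i\ne0$, and the map
\[
H^0\colon\hom(A,A')\to\hom_{\cB}(H^0A,H^0A')
\]
is bijective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:thin}, $H^0$ is a monoidal functor on thin complexes, so it preserves duals and the corresponding adjunctions. After tensoring with the dual of $A'$, we may assume that $A=\rC_{s_1}\cdots\rC_{s_m}$ and $A'=R\sh l$.

Say that a complex has the \emph{flag} $((w_1,j_1),\dots,(w_c,j_c))$, with $w_a\in W_J^\circ$, if it is an iterated extension of the objects $\rF(\Theta_{w_a})\sh{j_a}$. No homological shifts are allowed. Let $w\in W_J^\circ$ and $s\in S_J$. If $\ell_J(ws)>\ell_J(w)$, then \eqref{eq:triangle} shows that $\rF(\Theta_w)\rC_s$ has the flag $((ws,0),(w,1))$. Otherwise
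\[
\rF(\Theta_w)\rC_s\cong\rF(\Theta_{ws})\rF(\Theta_s)\rC_s\cong\rF(\Theta_{ws})\rC_s\sh{-1},
\]
which has the flag $((w,-1),(ws,0))$. By induction, $A$ has a flag $((w_a,j_a))_a$ which depends only on the word $(s_1,\dots,s_m)$ and the Coxeter system $(W_J^\circ,S_J)$.

For $1\ne w\in W_J^\circ$ and $z\gg0$, Lemma~\ref{lem:Theta}(e) gives $\ell(wt_z)>\ell(t_z)$. Tensoring on the right with $\rT_{t_z}$ and using (S3), we find
\begin{equation}\label{eq:vanish}
\Hom(\rF(\Theta_w),R[i])\cong\Hom(\rT_{wt_z},\rT_{t_z}[i])=0\qquad\text{for all }i.
\end{equation}
For $w=1$, this space is $R$ if $i=0$ and zero otherwise. The long exact sequences now show that $\hom(A,A'[i])=0$ for $i\ne0$, and that
\begin{equation}\label{eq:dim}
\dim\hom(A,A')=\sum_{a\colon w_a=1}\dim\hom(R\sh{j_a},R\sh l).
\end{equation}
The same argument applies to the pair $J\subseteq J$, for which $\Theta_w=T_w^J$ and $\rC_s=\rB_s$, and it produces the same flag. So \eqref{eq:dim} is also the dimension of
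\[
\hom_{\cS_J}(\rB_{s_1}\cdots\rB_{s_m},R\sh l)\cong\hom_\cB(H^0A,H^0A').
\]

It remains to prove injectivity. We show that $H^0$ is injective on $\hom(D,A')$ for every complex $D$ with a flag, by induction on the length of the flag. For length one, this follows from \eqref{eq:vanish} if $w\neq1$ and is clear if $w=1$. For the inductive step, take a triangle $D'\to D\to D''\to D'[1]$ in which $D'$ and $D''$ have shorter flags. These complexes are thin, so $H^0D\to H^0D''$ is surjective. Let $f\colon D\to A'$ satisfy $H^0f=0$. By induction $f$ vanishes on $D'$, so it factors through some $g\colon D''\to A'$. Surjectivity gives $H^0g=0$, hence $g=0$ by induction.
\end{proof}

By Proposition~\ref{prop:key}, $\pi$ is a quasi-isomorphism on morphism complexes. By \eqref{eq:wordcoh}, its image contains all Bott--Samelson bimodules up to isomorphism. So $\pi$ is a weak equivalence.

\begin{proof}[Proof of (a)]
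By construction, $\Psi(R\sh j)\cong R\sh j$, $\Psi(\rB_s)\cong\rC_s$ and $\Psi(R_\omega)\cong\rF(\Theta_\omega)$. The map $\rC_s\to R\sh1$ in \eqref{eq:triangle} is surjective on $H^0$. By (S1), $\pi$ sends it to a non-zero multiple of the dot. Since $\Psi$ is a triangle functor, we get $\Psi(\rF(T_s^J))\cong\rF(\Theta_s)$. The rest follows from monoidality and (S2).
\end{proof}

\begin{proof}[Proof of (b)]
By Proposition~\ref{prop:key}, $\iota$ is a quasi-isomorphism on morphism complexes between objects with the same label. This gives full faithfulness on each block. Every morphism in $K^b(\cS_J)$ is a direct sum of morphisms within blocks, so $\Psi$ is faithful.

If $J\ne I$, choose $z\in Z\cap\Z\Phi^\vee$. Then $1\ne t_z\in\Omega_J$, so $R$ and $R_{t_z}$ lie in different blocks of $\cS_J$. On the other hand, $\Psi(R_{t_z})\cong\rT_{r_1}\cdots\rT_{r_l}$ for a reduced expression $t_z=r_1\cdots r_l$ in $W^\circ$. This complex ends with $\bigoplus_a\rB_{r_a}\sh{l-1}\to R\sh l$. The inclusion of its last term is not null-homotopic, because $\hom(R\sh l,\rB_{r_a}\sh{l-1})=0$. So $\Psi$ is not full.
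\end{proof}

\begin{proof}[Proof of (c)]
For $\eta\in\Omega_K$, let $\cP_\eta$ be the pretriangulated hull of the part of $\cA_K^I$ with label $\eta$. The disjoint union $\cP$ of the $\cP_\eta$ is a monoidal dg category. Taking total complexes extends $\pi_K^I$ and $\iota_K^I$ to monoidal dg functors
\[
C^b(\cS_K)\xleftarrow{\ \tilde\pi\ }\cP\xrightarrow{\ \tilde\iota\ }C^b(\cS_I).
\]
This zigzag represents $\Psi_K^I$, and $\tilde\pi$ restricts to quasi-equivalences $\cP_\eta\to C^b(\cS_{K,\eta})$.

We claim that there are natural isomorphisms
\begin{equation}\label{eq:cohcomp}
H^i(\tilde\iota P)\sh{d_K^I(\eta)}\cong H^i(\tilde\pi P)\qquad(P\in\cP_\eta),
\end{equation}
compatible with the K\"unneth maps. Every morphism in $\cA_K^I$ is a sum of maps of negative degree and a chain map, so it preserves the subcomplexes $\tau_{\le0}A$. Hence $(\eta,A)\mapsto\tau_{\le0}A$ is a dg functor to $C^b(\cB)$, and
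\[
A\longleftarrow\tau_{\le0}A\longrightarrow H^0(A)
\]
are dg natural quasi-isomorphisms. They are compatible with the natural maps $(\tau_{\le0}A)(\tau_{\le0}A')\to\tau_{\le0}(AA')$. Totalization extends these functors and transformations to twisted complexes, preserving the compatibility. The transformations remain quasi-isomorphisms, since a twisted complex is an iterated cone. Taking cohomology proves the claim.

Let $\cE$ be the monoidal dg category of pairs $(\omega,P)$ with $\omega\in\Omega_J$, $P\in\cP_{|\omega|_K}$ and $\tilde\pi P\in\cA_{J,\omega}^K$. Its morphism complexes are zero between different labels, and are the truncations $\tau_{\le0}$ of those of $\cP$ otherwise. Consider the monoidal dg functors
\[
f\colon\cE\to\cP,\qquad g\colon\cE\to\cA_J^K,\qquad h\colon\cE\to\cA_J^I
\]
which send $(\omega,P)$ to $P$, $(\omega,\tilde\pi P)$ and $(\omega,\tilde\iota P)$, respectively. We must check that $h$ is well defined. By (a) and Lemma~\ref{lem:C}, the functor $\Psi_K^I$ sends $\rF(\beta)$ to $\rF(\psi_K^I\beta)$ and $\rC(\sigma)$ to $\rC(\psi_K^I\sigma)$. By \eqref{eq:psitrans}, it therefore sends $\cA_{J,\omega}^K$ into $\cA_{J,\omega}^I$, as required.

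The functor $g$ is a quasi-equivalence, because $\tilde\pi$ is one on each $\cP_\eta$. We have $\tilde\pi f=\iota_J^Kg$ and $\tilde\iota f=\iota_J^Ih$. By \eqref{eq:cohcomp} and \eqref{eq:dtrans}, there is also a monoidal isomorphism $\pi_J^Kg\cong\pi_J^Ih$. It follows that $h$ is a weak equivalence and that
\[
\Psi_K^I\Psi_J^K\simeq\tilde\iota\,\tilde\pi^{-1}\iota_J^K(\pi_J^K)^{-1}\simeq\tilde\iota f(\pi_J^Kg)^{-1}\simeq\iota_J^Ih(\pi_J^Ih)^{-1}\simeq\Psi_J^I.\qedhere
\]
\end{proof}

\begin{rem}
The equivalences in (c) can be made strict simultaneously. Let $\cK_J$ be the disjoint union, over $\omega\in\Omega_J$, of the full dg subcategories of $C^b(\cS_I)$ on the essential images $\Psi_J^I(K^b(\cS_{J,\omega}))$. By (b), $\iota$ gives a weak equivalence $\cA_J^I\to\cK_J$. By (c), there are monoidal dg functors $\cK_J\to\cK_K$, $(\omega,D)\mapsto(|\omega|_K,D)$, and these compose strictly. The proof of (c), with $\cK_K$ in place of $C^b(\cS_I)$, shows that they represent the $\Psi_J^K$.
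\end{rem}

\subsection{Type \texorpdfstring{$A$}{A}}\label{sec:typeA}

In this subsection $\operatorname{char}\Bbbk\ne2$. Take the root datum of $\mathrm{GL}_n$, so that $X^\vee$ has the basis $\varepsilon_1,\dots,\varepsilon_n$. For $n\ge2$, let $V=V(n)$ be the span of the affine roots in $\widetilde V$, and put $V(1):=0$. We write $R(n)$ for the corresponding polynomial ring. The group $\Omega_I$ is generated by $\rho\colon(p_1,\dots,p_n)\mapsto(p_n+1,p_1,\dots,p_{n-1})$. We denote $\cS_I$ by $\Sext_n$ and $R_\rho$ by $\rB_\rho$. For $\Bbbk=\mathbb{R}$, this is the category used in \cite{MMV}: both are the semidirect product of the non-extended Soergel category with $\langle\rho\rangle$, see \cite{MT,El}. Since $t_{\varepsilon_1}=\rho s_{n-1}\cdots s_1$, the Bernstein generators $y_i$ of \cite{MMV} are our $\theta_{\varepsilon_i}$.

A composition $\bk=(k_1,\dots,k_m)$ of $n$ corresponds to a subset $J\subseteq I$, and then $\psi_J^I=\psi_\bk$. Put
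\[
\cS_\bk:=\Sext_{k_1}\boxtimes\dots\boxtimes\Sext_{k_m},\qquad R':=R(k_1)\otimes\dots\otimes R(k_m).
\]
Viewing the affine roots of the factors as affine roots of $\mathrm{GL}_n$ gives a $W_J$-equivariant homomorphism $R'\to R$. Define
\[
\Xi_\bk\colon\cS_\bk\to\cS_J,\qquad(B_1,\dots,B_m)\mapsto(B_1\otimes\dots\otimes B_m)\otimes_{R'}R.
\]
The right-hand side is a free right $R$-module with a decomposition over $Q$, and the decomposition determines a left $R$-action on its localization. For Bott--Samelson bimodules $B_a$, the natural map to the product of their relabelled copies over $R$ respects the decompositions. It is bijective, because it matches the standard bases built from the basis $\{1\otimes1,\alpha_s\otimes1\}$ of each $\rB_s$, where $\alpha_s$ is the root of $s$. So the left action preserves the module, and $\Xi_\bk$ is a well-defined monoidal functor.

In diagrams, $\Xi_\bk$ relabels the colors and places the factors side by side. It therefore takes tensor products of double leaves to a choice of double leaves, and (S1) gives
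\begin{equation}\label{eq:basechange}
\Hom(\Xi_\bk B,\Xi_\bk B')\cong R\otimes_{R'}\bigotimes_a\Hom(B_a,B_a')
\end{equation}
as left $R$-modules.

\begin{thm}\label{thm:typeA}
The enhanced monoidal functor $\Psi_\bk:=\Psi_J^I\Xi_\bk$ induces a monoidal functor
\[
K^b(\Sext_{k_1})\boxtimes\dots\boxtimes K^b(\Sext_{k_m})\to K^b(\Sext_n),
\]
which is exact in each variable and categorifies $\psi_\bk$. If $\bl^a$ is a composition of $k_a$ for each $a$, and $\bl$ is their concatenation, then
\[
\Psi_\bk\,(\Psi_{\bl^1}\boxtimes\dots\boxtimes\Psi_{\bl^m})\simeq\Psi_\bl .
\]
In particular,
\[
\Psi_{k_1+k_2,k_3}(\Psi_{k_1,k_2}\boxtimes\mathrm{Id})\simeq\Psi_{k_1,k_2,k_3}\simeq\Psi_{k_1,k_2+k_3}(\mathrm{Id}\boxtimes\Psi_{k_2,k_3}).
\]
\end{thm}

\begin{proof}
Taking total complexes extends $\Xi_\bk$ to a monoidal dg functor $\boxtimes_aC^b(\Sext_{k_a})\to C^b(\cS_J)$. So the first claim follows from Theorem~\ref{thm:main}.

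For the second, change notation: let $J\subseteq K\subseteq I$ correspond to $\bl$ and $\bk$, and let $J_a\subseteq I_a$ correspond to $\bl^a$. Base change along $R'\to R$ also defines a monoidal functor $\Xi'\colon\boxtimes_a\cS_{J_a}\to\cS_J$, and $\Xi'(\boxtimes_a\Xi_{\bl^a})\cong\Xi_\bl$.

The extension of $\Xi_\bk$ to complexes preserves Rouquier complexes and the bimodules $\rB_r$, and $\psi_J^K$ is the product of the $\psi_{J_a}^{I_a}$. So this extension restricts to a monoidal dg functor $\xi\colon\boxtimes_a\cA_{J_a}^{I_a}\to\cA_J^K$ with $\iota\xi=\Xi_\bk(\boxtimes_a\iota)$. Thin complexes split as complexes of right modules, so their cohomology commutes with base change. This gives a monoidal isomorphism $\pi\xi\cong\Xi'(\boxtimes_a\pi)$. Hence
\[
\Xi_\bk\,(\boxtimes_a\Psi_{J_a}^{I_a})\simeq\Psi_J^K\,\Xi'.
\]
Now compose with $\Psi_K^I$ on the left and $\boxtimes_a\Xi_{\bl^a}$ on the right, and apply Theorem~\ref{thm:main}(c). For the last claim, note that $\Psi_I^I\simeq\mathrm{Id}$. Indeed, in that case $\pi$ and $\iota$ agree on the Bott--Samelson bimodules, viewed as complexes in degree zero.
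\end{proof}

We have not compared our normalization of morphisms with the one in \cite{MMV}, and Theorem~\ref{thm:typeA} refers to ours. The extension problem, however, has a positive answer for every normalization. The formulas for $\psi_{k,n-k}$ in \cite[\S2.2]{MMV} prescribe the following images for the generating objects of the left and right factors, where $i\ne0$:
\begin{equation}\label{eq:objects}
\begin{aligned}
\rB_i&\mapsto\rB_i,&\rB_\rho&\mapsto\rB_\rho\rT_{n-1}\cdots\rT_k,&\rB_0&\mapsto\rT_k^{-1}\cdots\rT_{n-1}^{-1}\rB_0\rT_{n-1}\cdots\rT_k,\\
\rB_i&\mapsto\rB_{k+i},&\rB_\rho&\mapsto\rT_k^{-1}\cdots\rT_1^{-1}\rB_\rho,&\rB_0&\mapsto\rT_0\cdots\rT_{k-1}\rB_k\rT_{k-1}^{-1}\cdots\rT_0^{-1}.
\end{aligned}
\end{equation}

\begin{cor}\label{cor:MMV}
Let $G\colon\Sext_k\boxtimes\Sext_{n-k}\to K^b(\Sext_n)$ be any linear monoidal functor which respects grading shifts and is given by \eqref{eq:objects} on generating objects, such as \eqref{eq:MMV}. Let $J$ correspond to $(k,n-k)$. Then $G\cong\Psi_J^IG'$ for a linear monoidal functor $G'$ with values in $\cS_J$. In particular, $G$ extends to a monoidal functor on $K^b(\Sext_k)\boxtimes K^b(\Sext_{n-k})$ which is exact in each variable.
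\end{cor}

\begin{proof}
The two images of $\rB_\rho$ are the complexes $\rF(\Theta_\omega)$ for the two standard generators $\omega$ of $\Omega_J\cong\Z^2$. Applying $\psi$ to $T_0=\rho^{-1}T_1\rho$ in each factor and using Lemma~\ref{lem:C}, we see that the other images are the $\rC_s$. So the restriction of $G$ to pairs of Bott--Samelson bimodules factors as $H^0(\iota)\widetilde G$, for a monoidal functor $\widetilde G$ with values in the homotopy category $H^0(\cA)$. Put $G':=H^0(\pi)\widetilde G$. Since $\cS_J$ is additive and idempotent complete, $G'$ extends to direct sums and summands, and so does the monoidal isomorphism $G\cong\Psi_J^IG'$. Finally, $G'$ extends to complexes by totalization.
\end{proof}

\section{Parabolic induction}

\subsection{Induced birepresentations}

Let $\fT$ be the $\infty$-category obtained from small dg categories by inverting weak equivalences. It is cocomplete, and $\boxtimes$ gives it a symmetric monoidal structure which preserves colimits in each variable. For the localization at quasi-equivalences, this is proved in \cite[\S\S2 and 6]{To}. It passes to $\fT$, which is the reflective subcategory of pretriangulated dg categories \cite[\S4.5]{Ke2}, because $\boxtimes$ preserves weak equivalences. Coproducts in $\fT$ are represented by disjoint unions. Note that we do not split idempotents.

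Monoidal dg categories and their module categories give algebras and modules in $\fT$, and enhanced monoidal functors give morphisms of algebras. For a right module $\bN$ and a left module $\bM$ over an algebra $\cC$, the balanced tensor product $\bN\boxtimes_\cC\bM$ is the colimit of the bar construction. It is unital and associative and preserves colimits in each variable, see \cite[\S4.4]{Lur}.

\begin{defn}
An \emph{enhanced birepresentation} of $\cS_J$ is a left $\cS_J$-module $\bM$ in $\fT$. We write $[\bM]$ for the Grothendieck group of $\Tr(\bM)$, which is an $H_J$-module. Using $\Psi_J^I$ to view $\cS_I$ as a right $\cS_J$-module, define
\[
\Ind_J^I\bM:=\cS_I\boxtimes_{\cS_J}\bM .
\]
\end{defn}

Every dg birepresentation is an enhanced one. So is every additive birepresentation, and in that case $[\bM]$ is the split Grothendieck group.

\begin{thm}\label{thm:ind}
For every enhanced birepresentation $\bM$ of $\cS_J$, the natural map
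\[
\gamma\colon H_I\otimes_{H_J}[\bM]\to[\Ind_J^I\bM]
\]
is an isomorphism of $H_I$-modules. For $J\subseteq K\subseteq I$, we have $\Ind_K^I\Ind_J^K\bM\simeq\Ind_J^I\bM$.
\end{thm}

The proof needs a substitute for the fact that $H_I$ is free over $H_J$ with basis $\{T_x\mid x\in W^J\}$. We will show that the free module of that rank is a retract of $\cS_I$.

Let $\cD$ be the following dg category. Its objects are the pairs $(\lambda,D)$, where $\lambda=x\omega W_J^\circ\in\Lambda$ with $x\in W^J$ and $\omega\in\Omega_J$, and $D$ is homotopy equivalent to $\rT_xA$ for some $A\in\cA_\omega$. The morphism complex from $(\lambda,D)$ to $(\lambda',D')$ is that of $C^b(\cS_I)$ if $\lambda\preceq\lambda'$, and zero otherwise. Let $\cD_0$ have the same objects, but only the morphisms with $\lambda=\lambda'$. Since $\preceq$ is a partial order, the morphisms with $\lambda\prec\lambda'$ form an ideal, and killing them defines a dg functor $\gr\colon\cD\to\cD_0$.

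As $\preceq$ is $\Omega_J$-invariant, $\cA$ acts on $\cD$ and $\cD_0$ from the right by $(\lambda,D)(\omega,A):=(\lambda\omega,DA)$. We get dg functors of right $\cA$-modules
\[
\bigsqcup_{x\in W^J}\cA\xrightarrow{\ \kappa\ }\cD\xrightarrow{\ \gr\ }\cD_0,\qquad u\colon\cD\to C^b(\cS_I).
\]
Here $\kappa$ sends $(\omega,A)$ in the copy $x$ to $(x\omega W_J^\circ,\rT_xA)$, and $u$ forgets the label.

\begin{lem}\label{lem:directed}
The functors $u$ and $\gr\circ\kappa$ are weak equivalences.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Theta}(a) and (b), we have
\begin{equation}\label{eq:PBW}
\Theta_{xw}=T_x\,\psi(T_w^J)\qquad(x\in W^J,\ w\in W_J).
\end{equation}
Together with the flags in the proof of Proposition~\ref{prop:key}, this shows that an object with label $\lambda$ is an iterated extension of objects $\rF(\Theta_y)\sh j$ with $y\in\lambda$. For all $z\gg0$, we have
\[
\Hom(\rF(\Theta_y),\rF(\Theta_{y'})[i])\cong\Hom(\rT_{yt_z},\rT_{y't_z}[i]).
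\]
By (S3) and Lemma~\ref{lem:order}, this vanishes unless $yW_J^\circ\preceq y'W_J^\circ$. So the morphism complexes omitted from $\cD$ are acyclic.

By \eqref{eq:PBW} and Theorem~\ref{thm:main}(a), the triangulated subcategory generated by the image of $u$ contains all $\rF(\Theta_y)\sh j$, and hence is generated by them. By Lemma~\ref{lem:Theta}(c), it is stable under left multiplication by $R_\omega$ for $\omega\in\Omega_I$. It is also stable under left multiplication by $\rB_r$ for $r\in S_I$. Indeed, for either choice of sign, $\rB_r$ is an extension of $\rT_r^{\pm1}$ and $R\sh{\pm1}$. So $\rB_r\rF(\Theta_y)$ is an extension of $\rF(\Theta_{ry})$ and $\rF(\Theta_y)\sh{\pm1}$. As the subcategory contains $R$, it contains all Bott--Samelson bimodules. Thus $u$ is a weak equivalence.

Finally, $\gr\circ\kappa$ is essentially surjective up to homotopy by definition. It is a quasi-isomorphism on morphism complexes by Proposition~\ref{prop:key}, since $\rT_x$ is invertible.
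\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Transitivity follows from Theorem~\ref{thm:main}(c) and the associativity of balanced tensor products.

The map $\gamma$ is induced by the canonical balanced functor $\cS_I\boxtimes\bM\to\Ind_J^I\bM$. Let $\bN$ be the full pretriangulated subcategory generated by its image. Each term of the bar construction maps to the colimit through $\cS_I\boxtimes\bM$, so the colimit cocone factors through $\bN$. Hence the identity of $\Ind_J^I\bM$ factors through $\bN$. This shows that $\bN$ is the whole category and that $\gamma$ is surjective.

Next, consider
\[
\nu\colon\bigoplus_{x\in W^J}[\bM]\to H_I\otimes_{H_J}[\bM],\qquad(m_x)\mapsto\sum_xT_x\otimes m_x .
\]
It is surjective, because the image of $u$ generates. Identify $\cA$ with $\cS_J$ through $\pi$, and $\cD$ with $\cS_I$ through $u$. By Lemma~\ref{lem:directed}, $\kappa$ has a left inverse as a morphism of right $\cS_J$-modules in $\fT$. Applying $-\boxtimes_{\cS_J}\bM$, we obtain a morphism $\bigsqcup_x\bM\to\Ind_J^I\bM$ with a left inverse. It induces $\gamma\nu$ on Grothendieck groups, so $\gamma\nu$ is injective. As $\nu$ is surjective, $\gamma$ is injective.
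\end{proof}

\subsection{The Zelevinsky tensor product}

We return to the setting of Section~\ref{sec:typeA}. For enhanced birepresentations $\bM_a$ of $\Sext_{k_a}$, use $\Psi_\bk$ to define
\[
\bM_1\boxdot\dots\boxdot\bM_m:=\Sext_n\boxtimes_{\cS_\bk}(\bM_1\boxtimes\dots\boxtimes\bM_m).
\]
Call an additive birepresentation \emph{bounded below} if it is Krull--Schmidt and, for any two objects $M,M'$, the spaces $\hom(M,M'\sh j)$ are finite dimensional and vanish for $j\ll0$. Here $\sh j$ is the action of the shifted unit object. The regular birepresentations are examples, and so are the graded Krull--Schmidt ones with finite dimensional $\Hom$ spaces.

\begin{thm}\label{thm:zel}
For all enhanced birepresentations, there are equivalences
\[
(\bM_1\boxdot\bM_2)\boxdot\bM_3\simeq\bM_1\boxdot\bM_2\boxdot\bM_3\simeq\bM_1\boxdot(\bM_2\boxdot\bM_3).
\]
If $\bM_1,\dots,\bM_m$ are additive and bounded below, then there is an isomorphism of $\Hext_n$-modules
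\[
[\bM_1\boxdot\dots\boxdot\bM_m]\cong[\bM_1]\odot\dots\odot[\bM_m].
\]
\end{thm}

\begin{proof}
Since $\boxtimes$ preserves colimits, $(\bM_1\boxdot\bM_2)\boxtimes\bM_3$ is obtained from $\bM_1\boxtimes\bM_2\boxtimes\bM_3$ by extending scalars along $\Psi_{k_1,k_2}\boxtimes\mathrm{Id}$. The other bracketing is similar, so the first claim follows from Theorem~\ref{thm:typeA}.

Put $\bM:=\boxtimes_a\bM_a$ and $\bN:=\cS_J\boxtimes_{\cS_\bk}\bM$. Then $\bM_1\boxdot\dots\boxdot\bM_m\simeq\Ind_J^I\bN$. By Theorem~\ref{thm:ind}, it suffices to show that the $H_J$-linear map
\[
\chi\colon[\bM_1]\otimes_{\Zq}\dots\otimes_{\Zq}[\bM_m]\to[\bN]
\]
induced by $\bM\to\bN$ is bijective. This map is well defined because $\Xi_\bk$ identifies the grading shifts of the factors. It is surjective by the argument used for $\gamma$, since the image of $\Xi_\bk$ generates $K^b(\cS_J)$.

For injectivity, recall that $R(k_a)$ is the graded endomorphism ring of the unit object, so it acts on the $\Hom$ spaces of $\bM_a$. Let $\overline\bM$ have the objects of $\bM$, and as morphisms the degree zero part of
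\[
\bigotimes_a\bigl(\Bbbk\otimes_{R(k_a)}\Hom(M_a,M_a')\bigr).
\]
Define $\overline\cS$ in the same way from the left regular birepresentations. It is a right $\cS_\bk$-module, and the action descends to an $\cS_\bk$-balanced functor $\overline\cS\boxtimes\bM\to\overline\bM$. As a right $\cS_\bk$-module, $\cS_J$ is weakly equivalent to the category with the objects of $\cS_\bk$ and the morphism spaces $\hom(\Xi_\bk B,\Xi_\bk B')$. By \eqref{eq:basechange}, applying $\Bbbk\otimes_R-$ gives a module functor from this category to $\overline\cS$. Consequently, the evident functor $\bM\to\overline\bM$ factors through $\bN$ in $\fT$.

Let $\Rad$ denote the graded radical of $\bM_a$. Between indecomposables, it is spanned by the homogeneous non-isomorphisms. Boundedness implies $L\not\cong L\sh j$ for indecomposable $L$ and $j\ne0$. So $[\bM_a]$ is free over $\Zq$ on the indecomposables up to shift, and the elements of positive degree in $R(k_a)$ act by radical morphisms. For each tuple $(L_a)$ of indecomposables, we therefore get a linear functor
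\[
(M_a)\mapsto\bigotimes_a\Hom(L_a,M_a)/\Rad(L_a,M_a)
\]
from $\overline\bM$ to finite dimensional graded vector spaces. Its value at $(L_a)$ is non-zero and concentrated in degree zero. Its value at a tuple of indecomposables which is not a shift of $(L_a)$ is zero. Taking graded dimensions shows that the composite of $\chi$ with $[\bN]\to[\overline\bM]$ is injective.
\end{proof}

\subsection{An example: the birepresentation \texorpdfstring{$\bW$}{W}}

Let $\Bbbk=\mathbb{R}$. Let $\mathsf V$ be the trivial $\Hext_1$-module and $\mathsf W:=\mathsf V\odot\mathsf V$. Then $\mathsf W$ is free over $\Zq$ with basis $\{\mathsf w,T_1\mathsf w\}$, where $\mathsf w$ is the canonical generator.

The categorification proposed in \cite[\S5.3]{MMV} starts from Elias' category $\Sbar$, in which an isomorphism $\rB_\rho^2\cong R$ has been adjoined to $\Sext_2$. Let $F$ be right multiplication by $\rY:=\rT_1^{-1}\rB_\rho$. Then
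\[
\bW:=\Tr\bigl(C^b(\Sbar)/F^\Z\bigr),
\]
where $-/F^\Z$ is the dg orbit category of \cite[\S5]{Ke1} and \cite[\S3]{FKQ}. We need two properties of this construction, for a dg category $\cC$ with a quasi-equivalence $F\colon\cC\to\cC$. It is functorial for dg functors commuting with $F$. Moreover, it has the same objects as $\cC$, and
\begin{equation}\label{eq:orbit}
H^i\bigl((\cC/F^\Z)(D,D')\bigr)\cong\bigoplus_{p\in\Z}H^i\bigl(\cC(D,F^pD')\bigr).
\end{equation}

Write $[\bW]$ for the triangulated Grothendieck group. It is shown in \cite[\S5.3]{MMV} that $\mathsf w\mapsto[R]$ defines a surjective map of $\Hext_2$-modules $\gamma_{\mathsf W}\colon\mathsf W\to[\bW]$. It is conjectured there that this map becomes bijective over $\mathbb{C}(q)$. We prove this directly for the orbit category $\bW$, so that no comparison with the balanced tensor product is needed.

\begin{thm}\label{thm:conj}
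The map $\gamma_{\mathsf W}\colon\mathsf W\to[\bW]$ is an isomorphism over $\Zq$.
\end{thm}

\begin{proof}
By \cite[\S3.4]{El}, the category $\Sbar$ is the semidirect product of the non-extended Soergel category with $\Z/2\Z$. In other words, it is $\cS_I$ for the root datum with $X^\vee=\Z^2/\Z(\varepsilon_1+\varepsilon_2)$ and $V=\widetilde V$. Take $J=\emptyset$. Then $\Lambda=W$, $W^J=\{1,s_1\}$, and $\Omega_J$ is the infinite cyclic group generated by $t:=t_{\varepsilon_2}$. Moreover, $\Theta_t=\theta_{\varepsilon_1}^{-1}=T_1^{-1}\rho$, so $(t,\rY)$ is an object of $\cA$.

Let $F$ also denote the action of $(t,\rY)$ on $\cD$ and on $\cD_0$. These actions are quasi-equivalences, and they commute with $u$ and $\gr$. By Lemma~\ref{lem:directed} and \eqref{eq:orbit}, $u$ induces an equivalence $\Tr(\cD/F^\Z)\simeq\bW$. So $\gr$ induces a triangle functor
\[
\bW\to\Tr(\cD_0/F^\Z),
\]
which sends $\rT_x\sh j$ to $D_{x,j}:=(x,\rT_x\sh j)$ for $x\in\{1,s_1\}$ and $j\in\Z$.

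Every object of $H^0(\cD_0/F^\Z)$ is isomorphic to some $D_{x,j}$. The labels $x$ and $x't^p$ agree only if $x=x'$ and $p=0$. By \eqref{eq:orbit}, the morphism complex from $D_{x,j}$ to $D_{x',j'}$ is therefore acyclic if $x\ne x'$. If $x=x'$, the natural map to it from $\hom(R\sh j,R\sh{j'})$ is a quasi-isomorphism. Hence $\Tr(\cD_0/F^\Z)$ is a product of two copies of the bounded homotopy category of finitely generated graded free $R$-modules. Its Grothendieck group is free abelian on the classes $[D_{x,j}]$.

It follows that the classes $[\rT_x\sh j]=\gamma_{\mathsf W}(q^jT_x\mathsf w)$ are linearly independent over $\Z$ in $[\bW]$. So $\gamma_{\mathsf W}$ is injective as well as surjective.
\end{proof}

\begin{thebibliography}{LMRSW}

\bibitem[Ab1]{Ab1} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021).

\bibitem[Ab2]{Ab2} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, arXiv:2012.09414.

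\bibitem[ARV]{ARV} P.~Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020); arXiv:1802.07651.

\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009).

\bibitem[BLM]{BLM} R.~Bezrukavnikov, I.~Losev and X.~Ma, \emph{On the elliptic Hall category}, arXiv:2610.33992.

\bibitem[BK]{BK} C.~Bushnell and P.~Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[El]{El} B.~Elias, \emph{Gaitsgory's central sheaves via the diagrammatic Hecke category}, arXiv:1811.06188.

\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016).

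\bibitem[FKQ]{FKQ} L.~Fan, B.~Keller and Y.~Qiu, \emph{Dg enhanced orbit categories and applications}, arXiv:2405.00093.

\bibitem[Ke1]{Ke1} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005).

\bibitem[Ke2]{Ke2} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM (Madrid, 2006), Vol.~II.

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in $2$-braid groups}, Proc. London Math. Soc. \textbf{109} (2014).

\bibitem[LMRSW]{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel and P.~Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980).

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).

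\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz and P.~Vaz, \emph{Induction for extended affine type $A$ Soergel bimodules: first steps}, arXiv:2507.02347.

\bibitem[MT]{MT} M.~Mackaay and A.-L.~Thiel, \emph{Categorifications of the extended affine Hecke algebra and the affine $q$-Schur algebra $\widehat S(n,r)$ for $3\le r<n$}, Quantum Topol. \textbf{8} (2017).

\bibitem[RS]{RS} S.~Riche and Q.~Situ, \emph{Parabolic semiinfinite sheaves on affine flag varieties}, arXiv:2611.14378.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006).

\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\end{thebibliography}

\end{document}
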